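\documentclass[aps,nofootinbib,prd,notitlepage,twocolumn,floatfix]{revtex4-1}
\usepackage{amsmath,amssymb,bm,hyperref}
\newcommand{\E}{\mathrm{E}}

\begin{document}

\title{Optimal tests of nontensorial gravitational waves with a next-generation detector network}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A scalar or vector polarization in gravitational waves would contradict General Relativity. Such modes can be sought in the null stream of a detector network. We replace the null energy by a likelihood ratio of the null stream conditioned on the remaining data. Its false-alarm probability is controlled for every tensor waveform, and it reaches a mean significance of $5\sigma$ in at most 1.33 times the observing time needed by any other test with this property. A simplified version has a closed-form sensitivity. With the network response inferred from the results of Hu, Liang and Shao, it lowers their 10-year limits on the relative amplitudes from $A_s=0.05$ and $A_v=0.02$ to $A_s=0.0085$ and $A_v=0.0033$ if their time-frequency mask covered the chirp, and by at least a factor of two for any mask. We also determine the best possible dependence on the observing time $T$. For isotropic sources uniform in volume, it is $T^{-1/3}$ for vector modes. Scalar modes reach $T^{-1/2}$, but only with the help of higher harmonics. For scalar modes we further give a sign-flip test that is valid for unknown sky positions and arbitrary calibration errors, and is asymptotically most powerful.
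\end{abstract}

\maketitle

\section{Introduction}

Metric theories of gravity allow gravitational waves (GWs) to have two tensor, two vector and two scalar polarizations~\cite{Eardley}. General Relativity (GR) keeps only the tensor pair, so the detection of any other mode would rule it out. The Einstein Telescope (ET) and Cosmic Explorer (CE) will record binary neutron star (BNS) mergers with signal-to-noise ratios (SNRs) of several hundred. It is therefore useful to know the weakest extra polarization that they can detect, and which statistic detects it.

Existing tests are of two main kinds. The first uses templates. Takeda \textit{et al.}~\cite{Takeda} computed Fisher-matrix errors on a scalar amplitude and combined $N$ events by assuming an $N^{-1/2}$ law. Imam and Lagos analyzed GW170817, noted that the sign of the scalar amplitude is degenerate with the polarization angle~\cite{Imam1}, and made single-event forecasts for ET and CE~\cite{Imam2}. The second kind uses the null stream, which cancels every tensor waveform~\cite{Gursel}. Chatziioannou \textit{et al.}~\cite{CYC} suggested filtering it with templates, and Pang \textit{et al.}~\cite{Pang} tested its energy. Wong \textit{et al.}~\cite{Wong} developed a Bayesian version in which the modes share a common basis waveform; Ref.~\cite{GWTC5} gives recent catalog results. For stochastic backgrounds, Jim\'enez Cruz \textit{et al.}~\cite{JST} showed that averaging over the polarization angle removes the three-point function of tensor modes but not that of scalar modes.

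The work closest to ours is that of Hu, Liang and Shao~\cite{HLS}, hereafter HLS, who applied the null energy to a network of three ET and three CE interferometers. Their $5\sigma$ limits on the relative scalar and vector amplitudes are $A_s=0.045$ and $A_v=0.014$ for one BNS at 100\,Mpc, and $A_s=0.05$ and $A_v=0.02$ for a 10-year catalog. To our knowledge these are still the best waveform-independent forecasts for such a network.

In this paper we lower these limits and show how much further any method could go. We construct a null-stream test that is optimal to within a factor of 1.33 in observing time. We show that the $N^{-1/2}$ law fails for vector modes, and also for scalar modes when only the dominant harmonic is present, as in Ref.~\cite{Takeda}. Higher harmonics restore it for scalar modes, in the same way that they fix the sign of GW memory in the work of Lasky \textit{et al.}~\cite{Lasky}. We then turn the symmetry behind Ref.~\cite{JST} into an exact and asymptotically optimal test for resolved mergers. All results are analytical. The numerical limits use the published output of HLS as input.

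Section~\ref{sec:method} describes the tests and the general bound. Section~\ref{sec:results} gives the limits for one event and for a catalog, and Sec.~\ref{sec:concl} concludes. The proofs are in the appendices.

\section{Methodology}
\label{sec:method}

We collect the whitened data of one event in a real vector
\begin{equation}
 \bm d=\bm s_T+A\,\bm s_E+\bm n .
 \label{eq:data}
\end{equation}
The noise $\bm n$ has independent standard normal components, so the norm of a signal is its network SNR. The tensor signal is $\bm s_T=\bm F^+h^++\bm F^\times h^\times$, where the $\bm F$'s are whitened beam patterns. They depend on the sky position $\hat\Omega$ and the polarization angle $\psi$. For forecasts we adopt the extra polarizations of HLS,
\begin{equation}
 \bm s_E=\begin{cases}
 \bm F^b h^+ & (A=A_s),\\
 \bm F^x h^+ +\bm F^y h^\times & (A=A_v).
 \end{cases}
 \label{eq:inj}
\end{equation}
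In the frequency domain the dominant ($m=2$) harmonic is
\begin{equation}
 (\tilde h^+,\tilde h^\times)=(c_+,-ic_\times)\,\tilde h_2(f)\,e^{2i\Phi}/r .
\end{equation}
Here $c_+=(1+\cos^2\iota)/2$, $c_\times=\cos\iota$, $\iota$ is the inclination, $\Phi$ is a reference orbital phase, and $r=D_L/100\,{\rm Mpc}$.

The sources form a Poisson process with $\nu$ events per unit volume in the Euclidean ball $r\le r_m$. Their positions and orientations are isotropic and $\Phi$ is uniform. The density $\nu$ is proportional to the observing time $T$. A rate of $1000\,{\rm Gpc^{-3}\,yr^{-1}}$ for 10 years gives $\nu=10$. Except in Sec.~\ref{sec:sign}, we assume exact calibration and an electromagnetic counterpart that supplies $\hat\Omega$ and $r$, but not the orientation.

The $5\sigma$ level is $\alpha=2.87\times10^{-7}$. HLS define the catalog limit by averaging $\log p$ over realizations, and we do the same. An amplitude is detectable when
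\begin{equation}
 \ell\equiv\E[-\ln p]\ \ge\ \ln(1/\alpha)=15.07 .
 \label{eq:crit}
\end{equation}

\subsection{Conditional likelihood ratio}
\label{sec:clr}

Let $\bm P$ be the null projector, which at each frequency removes the span of $\bm F^+$ and $\bm F^\times$. It splits the data into the null stream $\bm z=\bm P\bm d$ and the tensor stream $\bm y=\bm d-\bm z$. If only tensor modes are present, $\bm z$ has the standard normal density $g$ and is independent of $\bm y$. We may therefore use $\bm y$ in any way we like to predict $\bm z$.

For each event $i$, choose a probability density $q_i(\bm z|\bm y)$, which may depend on $\hat\Omega_i$ and $r_i$. Define
\begin{equation}
 L=\prod_i\frac{q_i(\bm z_i|\bm y_i)}{g(\bm z_i)},\qquad p=\min(1,1/L).
 \label{eq:L}
\end{equation}
This is an e-value in the sense of Ref.~\cite{GHK}. Appendix~\ref{app:A} proves two properties.

First, for arbitrary tensor waveforms and any choice of the $q_i$,
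\begin{equation}
 \Pr(p\le\alpha\ \text{at any time during the run})\le\alpha .
 \label{eq:valid}
\end{equation}
We call a test \textit{waveform-independent} if its $p$-value is valid for all tensor waveforms. Templates may enter $q_i$, because a wrong template costs sensitivity but cannot violate Eq.~(\ref{eq:valid}).

Second, let $L_*$ be the statistic for which $q_i$ is the conditional density of $\bm z$ given $\bm y$ in the population that we wish to detect, and let $G_*=\E\ln L_*$. Then $L_*$ achieves $\ell\ge G_*$, whereas every waveform-independent test with $\ell>1$ obeys
\begin{equation}
 \ell-1-\ln\ell\le G_* .
 \label{eq:opt}
\end{equation}
If any such test satisfies Eq.~(\ref{eq:crit}) after a time $T$, then $G_*\ge11.35$. Since $G_*\propto T$, the statistic $L_*$ satisfies it no later than
\begin{equation}
 (15.07/11.35)\,T=1.33\,T .
 \label{eq:133}
\end{equation}
This holds at finite SNR and for any signal model.

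\subsection{Explicit statistics}
\label{sec:explicit}

Any choice of $q_i$ gives $\ell\ge G\equiv\E\ln L$, and $G\le G_*$. The limits derived below for two simple choices are thus also reached by $L_*$.

Write $\Vert\bm P\bm s_E\Vert=a/r$, and let $a_0(\hat\Omega)$ be the face-on value of $a$. A bar denotes the average over orientation at fixed $\hat\Omega$, and $\langle\cdot\rangle$ the average over all angles. Then $a\le a_0$ and
\begin{equation}
 \overline{a^2}=\kappa a_0^2,\qquad \kappa_s=7/15,\qquad \kappa_v=2/5 .
 \label{eq:kappa}
\end{equation}

We fit the shape $\tilde h_2$ to the tensor stream. The signal $\bm P\bm s_E$ lies in the complex span of the vectors $\bm P\bm F^e\tilde h_2$, with $e=b$ or $e=x,y$. This space has real dimension $k=2$ for scalar modes and $k=4$ for vector modes. Let $\zeta$ be the $k$ orthonormal components of $\bm z$ in it. An imperfect fit multiplies $a$ by its overlap with the true signal. For an adequate template family the loss is of order ${\rm SNR}^{-2}$, and we neglect it in the forecasts.

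For the first statistic, $q_i$ gives each component of $\zeta$ the variance $1+v$, with $v=\kappa A^2a_0^2/(kr^2)$ and $A$ the target amplitude. It leaves the rest of $\bm z$ unchanged. Thus
\begin{equation}
 \ln L=\sum_i\left[\frac{v_i\,|\zeta_i|^2}{2(1+v_i)}-\frac k2\ln(1+v_i)\right].
 \label{eq:stat}
\end{equation}
As shown in Appendix~\ref{app:B}, its mean is
\begin{equation}
 G=\nu k\left\langle J\!\left(\kappa A^2a_0^2/k\right)\right\rangle
 \ge\nu k\,J\!\left(\kappa A^2\langle a_0\rangle^2/k\right),
 \label{eq:G}
\end{equation}
where
\begin{align}
 J(\lambda)&=2\pi\int_0^{r_m}\left[\lambda-r^2\ln(1+\lambda/r^2)\right]dr\nonumber\\
 &\ge\frac{2\pi^2}{3}\lambda^{3/2}-\frac{\pi\lambda^2}{r_m}.
 \label{eq:J}
\end{align}
The detectable amplitude therefore decreases as $T^{-1/3}$.

The second statistic is for scalar modes and uses the $m=4$ harmonic, which the injections of HLS do not contain. For equal masses, this harmonic has the polarization ellipse of the dominant one, the phase $4\Phi$, and the relative amplitude $\frac13(\pi Mf)^{2/3}\sin^2\iota$~\cite{Blanchet}. Here $M$ is the total mass in geometric units and $f$ is the $m=2$ frequency. We denote its SNR by $b/r$. For this forecast we take the two harmonics to be orthogonal and the noise spectra to have a common shape.

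Filtering the tensor stream with the two harmonics gives two complex 2-vectors $\bm y_2$ and $\bm y_4$. The number $w=\bm y_2^\dagger\bm y_4/|\bm y_2|$ measures $e^{2i\Phi}$, which is also the phase of the scalar signal in $\zeta\in\mathbb C$. We let $q_i$ be Gaussian, with the mean and variance given by linear regression of $\zeta$ on $w$. To leading order in $A_s$ and in the inverse SNR of the dominant harmonic, Appendix~\ref{app:B} gives
\begin{equation}
 G\ge2\pi\nu\kappa_sA_s^2\left\langle\gamma^2a_0^2\,\beta\arctan(r_m/\beta)\right\rangle ,
 \label{eq:Gcoh}
\end{equation}
with $\beta^2=\overline{b^2}/2$ and $\gamma^2=(\overline{ab})^2/(\overline{a^2}\;\overline{b^2})>0.72$. The detectable amplitude now decreases as $T^{-1/2}$.

\subsection{Sign-flip test}
\label{sec:sign}

Errors in sky position or calibration let tensor modes leak into the null stream. For scalar modes this source of false alarms can be removed entirely. A rotation of the source by $\pi/2$ about the line of sight acts as
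\begin{equation}
 (\bm s_T,\bm s_E)\to(-\bm s_T,\bm s_E)
 \label{eq:rot}
\end{equation}
for every waveform and every linear detector response. With tensor modes alone, $\bm d$ and $-\bm d$ are therefore equally probable.

Take any odd function $u$, set $u_i=u(\bm d_i)$ for $N$ events, and apply the classical randomization test~\cite{Hoeffding},
\begin{equation}
 p_{\rm sign}=2^{-N}\,\#\Big\{\bm\sigma\in\{\pm1\}^N:\sum_i\sigma_iu_i\ge\sum_iu_i\Big\}.
 \label{eq:psign}
\end{equation}
Appendix~\ref{app:C} shows that this is a valid $p$-value for every $N$ under three conditions:
\begin{enumerate}
\item The angles $\psi_i$ are uniform and are independent of each other, of the other source parameters and of the detector responses.
\item The noise is independent of the sources and responses, independent between events, and symmetric under $\bm n\to-\bm n$.
\item The event selection treats $\bm d$ and $-\bm d$ alike.
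\end{enumerate}
The waveforms, sky positions and calibration errors may be arbitrary and unknown. The noise need not be Gaussian.

To choose $u$, adopt a model of the population and the detectors, and take the posterior mean under that model with $A_s=0$,
\begin{equation}
 u(\bm d)=\E_0\left[\bm s_E\cdot(\bm d-\bm s_T)\,\middle|\,\bm d\right],\qquad I=\E_0u^2 .
 \label{eq:score}
\end{equation}
This function is odd even if the model is wrong. Suppose now that the model is right, the noise is Gaussian, the events are independent and identically distributed, $\E\Vert\bm s_E\Vert^2<\infty$ and $I>0$. For $A_s=t/\sqrt N$ with fixed $t>0$ and $N\to\infty$,
\begin{equation}
 \Pr(p_{\rm sign}\le\alpha)\to\mathcal N(t\sqrt I-5),
 \label{eq:power}
\end{equation}
where $\mathcal N$ is the normal distribution function. No level-$\alpha$ test of the same data has a larger limit, even if it is valid only for that one model. The robustness of Eq.~(\ref{eq:psign}) thus costs nothing asymptotically.

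With counterparts, and in the approximations of Eq.~(\ref{eq:Gcoh}), $NIA_s^2/2$ is at least the right-hand side of that equation. Without counterparts, $I$ is already positive for two generically oriented detectors, which have no tensor null stream at all. Both facts are derived in Appendix~\ref{app:C}.

\subsection{Bound on arbitrary tests}
\label{sec:bound}

We finally allow any test of Eq.~(\ref{eq:data}), including one that knows the exact waveforms and population. Write $\Vert\bm s_E\Vert=a_E/r$ for the SNR per unit amplitude before projection. Appendix~\ref{app:D} shows that the Kullback--Leibler divergence between catalogs with and without the extra mode satisfies
\begin{equation}
 \mathcal D\le\frac{8\pi}{3}\,\nu\left\langle(b^2+A^2a_E^2)^{3/2}-b^3\right\rangle .
 \label{eq:bound}
\end{equation}
For scalar modes this applies to the two-harmonic signal above, with $b=0$ if the $m=4$ harmonic is absent. For vector modes it holds with $b=0$ for \textit{every} waveform, because a rotation by $\pi$ reverses them and leaves the tensor modes unchanged.

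Equation~(\ref{eq:crit}) requires $\mathcal D\ge11.35$, and a detection probability of one half requires $\mathcal D\ge6.8$. When $b=0$, the first condition gives
\begin{equation}
 A\ge1.10\left(\nu\langle a_E^3\rangle\right)^{-1/3}.
 \label{eq:floor}
\end{equation}
When $b>0$, the right-hand side of Eq.~(\ref{eq:bound}) is of order $\nu A^2$ for small $A$. The exponents $-1/3$ and $-1/2$ of Sec.~\ref{sec:explicit} are therefore both optimal.

\section{Results and Discussions}
\label{sec:results}

To obtain numbers for the network and data segment of HLS we need $a_0$, which their sky maps bound from below. For a mask of $N_{\rm pix}$ time-frequency pixels, their null energy has $n=4N_{\rm pix}$ degrees of freedom. Let $x_n$ be the $5\sigma$ point of the $\chi^2_n$ distribution. We read their threshold $A_{\rm HLS}(\hat\Omega)$ at $r=1$ as the amplitude for which the mean null energy equals $x_n$. The signal energy inside the mask is at most $A^2a_0^2$, so
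\begin{equation}
 a_0\ge\frac{\sqrt{x_n-n}}{A_{\rm HLS}},\qquad
 \langle a_0\rangle\ge\frac{\sqrt{x_n-n}}{\langle A_{\rm HLS}\rangle}.
 \label{eq:calib}
\end{equation}
The second form follows from Jensen's inequality. HLS report $\langle A_{\rm HLS}\rangle=0.133$ for scalar modes and $0.043$ for vector modes.

The excess $x_n-n$ grows with $n$. HLS do not state $N_{\rm pix}$, so we consider two cases.

\textit{Any mask.} One pixel gives $x_4-4=32.0$. Hence $\langle a_0\rangle\ge42.5$ for scalar modes and $\langle a_0\rangle\ge131$ for vector modes.

\textit{A mask covering the chirp.} In the 32\,s that they analyze, a $1.4+1.4\,M_\odot$ binary sweeps from 36\,Hz to the Nyquist frequency of 512\,Hz. Their pixels have $\Delta t\,\Delta f=1/2$, so the number crossed by the track is at least
\begin{equation}
 \frac{32\,{\rm s}}{\Delta t}+\frac{476\,{\rm Hz}}{\Delta f}-1\ge2\sqrt{2\times32\times476}-1\simeq348 .
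\end{equation}
For $n=1392$ we have $x_n-n\simeq5\sqrt{2n}+16\simeq280$. Hence $\langle a_0\rangle\ge125$ and $389$, respectively. Their pixel selection is designed to follow the track, but full coverage is our assumption.

\subsection{Single event}

For one event we reject the tensor-only hypothesis when $|\zeta|^2\ge x_k$. The false-alarm probability is exactly $\alpha$, because the template is fitted to $\bm y$ alone. The component of $\zeta$ along the signal is normal with mean $Aa/r$. The detection probability therefore exceeds one half once
\begin{equation}
 Aa/r\ge\sqrt{x_k}=\begin{cases}5.49&\text{(scalar)},\\6.00&\text{(vector)}.\end{cases}
\end{equation}

No waveform-independent test can do this for $Aa/r<5$. Such a test must be valid for the tensor signal $(\bm 1-\bm P)(\bm s_T+A\bm s_E)$, which lies at distance $Aa/r$ from the true signal. The Neyman--Pearson lemma then bounds its power by $\mathcal N(Aa/r-5)$. Our thresholds are about 10\% and 20\% above this bound.

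The null energy with a mask covering the chirp needs $Aa/r\ge\sqrt{280}=16.7$. The gain is then at least about 3.0 for scalar modes and 2.8 for vector modes at every sky position. Table~\ref{tab} applies these ratios to the best sky positions of HLS.

\begin{table}
\caption{Relative amplitudes detectable at $5\sigma$. Our entries use Eq.~(\ref{eq:calib}) under two assumptions on the mask of HLS. The 10-year entries use only sources within 200\,Mpc. The last row is an estimate that also uses $\beta=1.3$.}
\label{tab}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{lccc}
\hline\hline
 & HLS & \multicolumn{2}{c}{This work}\\
 & & any mask & chirp covered\\
\hline
$A_s$, one event & 0.045 & -- & 0.015\\
$A_v$, one event & 0.014 & -- & 0.0051\\
$A_s$, 10 years & 0.05 & 0.025 & 0.0085\\
$A_v$, 10 years & 0.02 & 0.0097 & 0.0033\\
$A_s$, 10 years, with $m=4$ & -- & 0.018 & 0.006\\
\hline
\end{tabular}
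\end{table}

\subsection{Multiple events}

We take $\nu=10$ and $r_m=2$, which are the rate and the approximate radius quoted by HLS for their sample. Equations~(\ref{eq:G}) and (\ref{eq:J}) give $G>15.2$ at $\sqrt\lambda=0.51$ for $k=2$, and at $\sqrt\lambda=0.40$ for $k=4$. Since $A\langle a_0\rangle=\sqrt{k\lambda/\kappa}$, the amplitudes
\begin{equation}
 A_s=1.06/\langle a_0\rangle,\qquad A_v=1.27/\langle a_0\rangle
 \label{eq:limits}
\end{equation}
are detectable with the signal model of HLS. As Table~\ref{tab} shows, both of their limits improve by a factor of at least two for any mask, and by about six if the mask covered the chirp. The gain comes from keeping only $k$ noise components per event and from weighting each event by its expected signal.

The dependence on the merger rate is weak. For $\nu=3$, which gives 100 events within 200\,Mpc, the two values of $\sqrt\lambda$ become $0.78$ and $0.61$. Equation~(\ref{eq:limits}) then rises by a factor of 1.53 and stays below the limits of HLS for any mask.

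To estimate the effect of the $m=4$ harmonic, write its SNR as $\epsilon\sin^2\iota$ times that of the dominant one. A flat noise spectrum gives
\begin{equation}
 \epsilon^2=\frac{\int_{36\,\rm Hz}^{256\,\rm Hz}(\pi Mf)^{4/3}f^{-7/3}df}{9\int_{36\,\rm Hz}^{512\,\rm Hz}f^{-7/3}df}\simeq(0.0074)^2 .
\end{equation}
HLS associate an SNR of 350 with distances up to about 200\,Mpc, so we take the face-on SNR at $r=1$ to be $\rho_0=700$ in all directions. Then $\beta=\sqrt{4/63}\,\epsilon\rho_0\simeq1.3$, and Eq.~(\ref{eq:Gcoh}) gives $A_s=0.75/\langle a_0\rangle$.

These numbers share two limitations with those of HLS. First, the mean in Eq.~(\ref{eq:crit}) is raised by rare nearby events, so a typical run is less significant than the average one. Second, calibration is taken to be exact. At our limits the extra signal in the null stream is of order $10^{-3}$ of the tensor signal, so the relative calibration must be better than that. The validity of the sign-flip test has no such requirement.

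\subsection{Comparison with template-based forecasts}

Takeda \textit{et al.}~\cite{Takeda} forecast combined $1\sigma$ errors of $4.45\times10^{-3}$ from BNSs and down to $4.66\times10^{-4}$ from binary black holes. These cannot be converted into detection limits. Their signal has a single harmonic, so the sign of the scalar amplitude is unobservable in each event. By Appendix~\ref{app:D}, an event then contributes at most $A^4\Vert\bm s_E\Vert^4/4$ to $\mathcal D$. For events of bounded SNR the limit improves at best as $N^{-1/4}$.

To illustrate the size of the effect, treat each event as a Gaussian measurement of $\pm A$ with the median error $\sigma_i$ of its redshift bin in their Table VII. At the nominal $5\sigma$ amplitude $A=0.022$, this gives $\mathcal D\le\sum_i(A/\sigma_i)^4/4\simeq0.04$, where detection needs $6.8$. Medians understate the nearest events, whose contribution follows the $T^{-1/3}$ law of Eq.~(\ref{eq:floor}).

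The single-event forecasts of Ref.~\cite{Imam2} concern a frequency-dependent amplitude, and their tightest values use an electromagnetic measurement of the inclination. They are not numerically comparable with Table~\ref{tab}.

\section{Conclusions}
\label{sec:concl}

We have shown that the conditional likelihood ratio of the null stream is optimal among waveform-independent polarization tests, to within a factor of 1.33 in observing time. A simple version of it lowers the 10-year limits of HLS by at least a factor of two. If their mask covered the chirp, it reaches $A_s=0.0085$ and $A_v=0.0033$. These values rest on our reading of their thresholds in Eq.~(\ref{eq:calib}) and have not been checked with injections. A direct evaluation of $a_0$ from the noise curves, inserted in Eq.~(\ref{eq:G}), would remove the dependence on that reading.

Vector and scalar modes behave differently in a long run. No method improves the vector limit faster than $T^{-1/3}$. The scalar limit improves as $T^{-1/2}$ once a higher harmonic is included, and the sign-flip test attains the best asymptotic power while remaining valid under any calibration error.

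Our bounds concern the direct detection of extra modes. They do not restrict searches for the accompanying change in the orbital phase. They also assume that the source orientation is random and not measured independently, so they can be evaded by resolved jets or in theories with a preferred direction.

\appendix

\section{Validity and optimality of $L$}
\label{app:A}

Assume tensor modes only. Condition on the source parameters and on all the $\bm y_i$; the selection of events may depend on these. The $\bm z_i$ are then independent with density $g$. Each factor in Eq.~(\ref{eq:L}) has mean $\int q_i\,d\bm z=1$, so the partial products form a nonnegative martingale with mean one. Ville's inequality~\cite{Ville} states that such a martingale ever reaches $1/\alpha$ with probability at most $\alpha$. This is Eq.~(\ref{eq:valid}).

Next, let $\mathsf P$ and $\mathsf Q$ be two distributions of the catalog, with $\Lambda=d\mathsf P/d\mathsf Q$ and $\mathcal D=\E_{\mathsf P}\ln\Lambda$. Let $p$ be valid under $\mathsf Q$, meaning that $\mathsf Q(p\le x)\le x$ for all $x$. Then $\E_{\mathsf Q}\,p^{-\theta}\le1/(1-\theta)$ for $0<\theta<1$. The standard change-of-measure argument with Jensen's inequality gives
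\begin{equation}
 \theta\ell-\mathcal D=\E_{\mathsf P}\ln\frac{p^{-\theta}}{\Lambda}\le\ln\E_{\mathsf Q}\,p^{-\theta}\le-\ln(1-\theta).
\end{equation}
For $\ell>1$ we choose $\theta=1-1/\ell$ and find
\begin{equation}
 \ell-1-\ln\ell\le\mathcal D .
 \label{eq:DV}
\end{equation}
Reducing the data to a binary decision cannot increase $\mathcal D$. A level-$\alpha$ test with power at least one half therefore requires $\mathcal D\ge-\frac12\ln[4\alpha(1-\alpha)]>6.8$.

Now let $\mathsf P$ describe the population to be detected. Obtain $\mathsf Q$ from it by replacing each signal $\bm s$ with $(\bm 1-\bm P)\bm s$. The new signal lies in the span of $\bm F^+$ and $\bm F^\times$ at each frequency, so it is a tensor signal. Every waveform-independent $p$-value is thus valid under $\mathsf Q$.

The number of events and their $(\hat\Omega,r,\bm y)$ have the same distribution under $\mathsf P$ and $\mathsf Q$. Under $\mathsf Q$, the conditional density of $\bm z$ is $g$. Hence $\Lambda=L_*$ and $\mathcal D=G_*$, and Eq.~(\ref{eq:DV}) becomes Eq.~(\ref{eq:opt}). The quantity $G_*$ is the mean number of events times a fixed mean per event, so $G_*\propto T$. For any other choice of $q_i$, the difference $G_*-G$ is an average of Kullback--Leibler divergences and is nonnegative.

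\section{Means of the explicit statistics}
\label{app:B}

For scalar modes $a=a_0c_+$, and $\overline{c_+^2}=7/15$. For vector modes the beam patterns are real and $h^+$ and $h^\times$ are in quadrature, so $a^2=g_xc_+^2+g_yc_\times^2$ with $g_x+g_y=a_0^2$. Each of the nonnegative weights $g_x,g_y$ has the $\psi$-average $a_0^2/2$, and $\overline{c_\times^2}=1/3$. This proves Eq.~(\ref{eq:kappa}).

At fixed $\hat\Omega$ and $r$ we have $\E|\zeta|^2=k(1+v)$. One term of Eq.~(\ref{eq:stat}) then has mean $\frac k2[v-\ln(1+v)]$. Integration against $4\pi\nu r^2dr$ gives the equality in Eq.~(\ref{eq:G}). Differentiating $J$ yields
\begin{equation}
 J'(\lambda)=2\pi\int_0^{r_m}\frac{\lambda\,dr}{r^2+\lambda}.
\end{equation}
Thus $J$ is increasing and convex, and the inequality in Eq.~(\ref{eq:G}) is Jensen's. For $r_m=\infty$ we have $J'=\pi^2\sqrt\lambda$ and $J=2\pi^2\lambda^{3/2}/3$. Since $v-\ln(1+v)\le v^2/2$, the range $r>r_m$ contributes at most $\pi\lambda^2/r_m$. This proves Eq.~(\ref{eq:J}).

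For the second statistic, the tensor signals in $\bm y_2$ and $\bm y_4$ are $\rho\,e^{2i\Phi}\bm e$ and $(b/r)e^{4i\Phi}\bm e$. Here $\rho$ is the SNR of the dominant harmonic and $\bm e$ is a common unit vector. We have $\bm y_2/|\bm y_2|=e^{2i\Phi}\bm e$ up to terms of order $1/\rho$ and $A_s$, which we drop. Then
\begin{equation}
 \zeta=\frac{A_sa}{r}e^{2i\Phi}+\xi,\qquad w=\frac br e^{2i\Phi}+\xi',
 \label{eq:zw}
\end{equation}
where $\xi$ and $\xi'$ are independent complex normal variables with $\E|\xi|^2=\E|\xi'|^2=2$. At fixed $\hat\Omega$ and $r$,
\begin{equation}
 \E|w|^2=2(1+\beta^2/r^2),\qquad \E[\zeta w^*]=2\gamma\sqrt v\,\beta/r .
 \label{eq:mom}
\end{equation}
The regression has mean $Kw$, with $K=\E[\zeta w^*]/\E|w|^2$. Its variance per real component is
\begin{equation}
 V=\tfrac12\E|\zeta-Kw|^2=1+v-\frac{\gamma^2v\beta^2}{r^2+\beta^2}.
\end{equation}
One event contributes $|\zeta|^2/2-|\zeta-Kw|^2/(2V)-\ln V$ to $\ln L$. By $\ln V\le V-1$, its mean is
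\begin{equation}
 v-\ln V\ge\frac{\gamma^2v\beta^2}{r^2+\beta^2}.
 \label{eq:perevent}
\end{equation}
Integration over the volume gives Eq.~(\ref{eq:Gcoh}).

It remains to bound $\gamma$. We have $b=\epsilon\sin^2\iota\,(g_+c_+^2+g_\times c_\times^2)^{1/2}$, where $g_++g_\times=\rho_0^2$ and each weight has the $\psi$-average $\rho_0^2/2$. By concavity, the square root is at least $(g_+c_++g_\times|c_\times|)/\rho_0$. With $c=|\cos\iota|$,
\begin{align}
 \frac{\overline{b^2}}{\epsilon^2\rho_0^2}&=\frac18\int_0^1(1-c^2)^2(1+6c^2+c^4)\,dc=\frac8{63},\\
 \frac{\overline{ab}}{a_0\epsilon\rho_0}&\ge\frac18\int_0^1(1-c^4)(1+c)^2\,dc=\frac{29}{140}.
\end{align}
Hence $\gamma^2\ge(29/140)^2/[(7/15)(8/63)]>0.72$.

\section{Properties of the sign-flip test}
\label{app:C}

\textit{Validity.} Condition on the detector responses and on all source parameters other than the $\psi_i$. For each $i$ separately, the map $(\psi_i,\bm n_i)\to(\psi_i+\pi/2,-\bm n_i)$ preserves the joint distribution. With tensor modes only, it sends $\bm d_i$ to $-\bm d_i$ and leaves the selection unchanged. Given the selected set and the values $|u_i|$, the signs of the nonzero $u_i$ are therefore independent and fair. Equation~(\ref{eq:psign}) is the exact conditional tail probability of $\sum_iu_i$, so $\Pr(p_{\rm sign}\le\alpha)\le\alpha$.

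\textit{Oddness.} Let $f_A(\bm d)=\E\,g(\bm d-\bm s_T-A\bm s_E)$ be the density of one event in the adopted model, conditioned on $\hat\Omega$ and $r$ if they are known. Equation~(\ref{eq:rot}) and the symmetry of $g$ give $f_A(-\bm d)=f_{-A}(\bm d)$. Equation~(\ref{eq:score}) is the score $\partial_A\ln f_A$ at $A=0$, so it is odd.

\textit{Power.} Suppose first that the source parameters are observed. For the Gaussian shift family, the quantity
\begin{equation}
 \frac1{A^2}\int\!\Big[\sqrt{g(\bm n-A\bm s_E)}-\Big(1+\frac A2\bm s_E\cdot\bm n\Big)\sqrt{g(\bm n)}\Big]^2d\bm n
\end{equation}
tends to zero with $A$ and is at most $\Vert\bm s_E\Vert^2$. By dominated convergence, the joint model is differentiable in quadratic mean with score $\bm s_E\cdot\bm n$. This property survives when part of the observation is discarded, and the score is replaced by its conditional mean~\cite{LeCamYang}. That mean is $u$.

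For a model differentiable in quadratic mean we use two standard facts (Theorem 7.2, Example 6.7 and Theorem 15.4 of Ref.~\cite{vdV}). The alternatives $A=t/\sqrt N$ are contiguous to $A=0$, and under them $\sum_iu_i/\sqrt{NI}$ tends to a unit-variance normal variable with mean $t\sqrt I$. Also, no level-$\alpha$ test has limiting power above $\mathcal N(t\sqrt I-5)$.

Since $0<I<\infty$, we have $\sum_iu_i^2/N\to I$ and $\max_iu_i^2/N\to0$ in probability at $A=0$. By contiguity the same holds under the alternatives. Lindeberg's theorem then shows that, given the data, $\sum_i\sigma_iu_i/\sqrt{NI}$ with random signs tends to a standard normal variable. The critical value of Eq.~(\ref{eq:psign}) for $\sum_iu_i/\sqrt{NI}$ thus tends to 5, which proves Eq.~(\ref{eq:power}).

\textit{Size of $I$.} For a real statistic $S$, the Cauchy--Schwarz inequality gives $I\ge(\partial_A\E S)^2/\E_0S^2$, with the derivative taken at $A=0$. With counterparts, take $S={\rm Re}(\zeta w^*)$ at fixed $\hat\Omega$ and $r$, so that $\E_0S^2=\E|w|^2$. By Eq.~(\ref{eq:mom}), $A_s^2/2$ times the information of that event is at least the right-hand side of Eq.~(\ref{eq:perevent}). Summing over the population gives the bound stated in Sec.~\ref{sec:sign}.

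Without counterparts, consider sources of fixed masses whose distances are bounded away from zero. Take two detectors with response tensors $D_1,D_2$ and separation $\bm x$ in light-travel units. Define
\begin{equation}
 B=\E\big[\tilde d_1(f)\,\tilde d_2(f')\,\tilde d_2(f+f')^*\big],
\end{equation}
which does not depend on the merger time. The average over $\Phi$ selects the harmonics $(2,2,4)$. The averages over $\psi$ and $\iota$ then show that $\partial_AB$ at $A=0$ is, for frequencies in band, a nonzero multiple of
\begin{equation}
 \left\langle\left(F_1^bC_{22}+F_2^bC_{12}\right)e^{2\pi if\hat\Omega\cdot\bm x}\right\rangle ,
 \label{eq:bisp}
\end{equation}
where $C_{jl}=F_j^+F_l^++F_j^\times F_l^\times$ and the beam patterns are now unwhitened.

Symmetric traceless tensors have only one rotation-invariant trilinear form, so $\langle F_i^bC_{jl}\rangle$ is a constant times ${\rm tr}(D_iD_jD_l)$. Reference~\cite{JST} finds the same structure for three scalar modes. To fix the constant, take all three tensors equal to ${\rm diag}(-1,-1,2)$. Then $F^b=1-3\cos^2\vartheta$ and $C=9\sin^4\vartheta$, where $\vartheta$ is the polar angle. The average is $96/35$ and the trace is 6, so the constant is $16/35$.

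Expression~(\ref{eq:bisp}) is analytic in $f$ and equals $\frac{32}{35}{\rm tr}(D_1D_2^2)$ at $f=0$. For a right-angle detector with normal $\hat n_2$, this trace is $-\hat n_2\cdot D_1\hat n_2/4$, which is generically nonzero. Then $\partial_AB\ne0$ except at isolated frequencies, and $I>0$.

\section{The information bound}
\label{app:D}

For vector modes, let $\tau$ be the map $\psi\to\psi+\pi$. For scalar modes, let it be $(\psi,\Phi)\to(\psi+\pi/2,\Phi+\pi/2)$, the degeneracy discussed in Ref.~\cite{Lasky}. In both cases $\tau$ preserves the population and reverses $\bm s_E$. Write $\bm s_T=\bm s_0+\bm s_1$, where $\tau$ fixes $\bm s_0$ and reverses $\bm s_1$. For vector modes $\bm s_1=0$. For scalar modes $\bm s_1$ is the $m=4$ harmonic, which has norm $b/r$ and is taken to be orthogonal to $\bm s_E$.

Generate each event by drawing source parameters and a fair sign $\sigma$, and applying $\tau$ if $\sigma=-1$. Reveal the drawn parameters but not $\sigma$. This can only increase $\mathcal D$, and it reduces the data to
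\begin{equation}
 \bm d-\bm s_0=\sigma(\bm s_1+A\bm s_E)+\bm n .
\end{equation}

Let $H(t)$ be the divergence from pure noise of a signal with squared SNR $t$ and random sign. With $Z$ standard normal and $X=t+\sqrt t\,Z$,
\begin{equation}
 H(t)=\E\ln\cosh X-t/2 .
\end{equation}
The data component along $\bm s_1$ has the same distribution for all $A$, and at $A=0$ the other components are pure noise. The chain rule therefore gives the divergence of one event as
\begin{equation}
 H\!\left(\frac{b^2+A^2a_E^2}{r^2}\right)-H\!\left(\frac{b^2}{r^2}\right).
 \label{eq:Hdiff}
\end{equation}

Gaussian integration by parts gives $H'(t)=\E\tanh X-\frac12\E\tanh^2X$. The two expectations are equal, because they are $\E[\sigma\hat\sigma]$ and $\E[\hat\sigma^2]$ for the posterior mean $\hat\sigma$ of the sign. Thus $H'=\frac12\E\tanh X$, a special case of the identity in Ref.~\cite{GSV}. Since $\tanh$ is odd, bounded by one and has slope at most one,
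\begin{equation}
 0\le H'(t)\le\tfrac12\min(t,1).
\end{equation}
In particular $H(t)\le\min(t^2/4,t/2)$.

For any $\eta>0$, integration by parts has no boundary terms and gives
\begin{align}
 \int_0^\infty4\pi r^2H(\eta^2/r^2)\,dr&=\frac{4\pi}3\,C\eta^3,\\
 C=\int_0^\infty2H'(x^{-2})\,dx&\le\int_0^\infty\min(x^{-2},1)\,dx=2 .
\end{align}
The revealed parameters follow the same Poisson process under both hypotheses. The total divergence is therefore the integral of Eq.~(\ref{eq:Hdiff}) against $4\pi\nu r^2dr$, averaged over the source parameters. The integrand is nonnegative, so we may extend the range to infinity. Taking $\eta^2=b^2+A^2a_E^2$ and $\eta=b$ and subtracting gives Eq.~(\ref{eq:bound}). Equation~(\ref{eq:floor}) follows from it and Eq.~(\ref{eq:DV}).

\end{document}
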